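\documentclass[letterpaper]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\newcommand{\bd}{\mathbf d}
\newcommand{\bk}{\mathbf k}
\newcommand{\bmm}{\mathbf m}
\newcommand{\bt}{\mathbf t}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\rdeg}{rdeg}

\begin{document}
\title[Generators for the relations on powers of $n+1$ linear forms]
{Generators for the relations on $x_1^{d_1},\ldots,x_n^{d_n},(x_1+\ldots+x_n)^{d_{n+1}}$ in positive characteristic}
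\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give explicit generators for the module of non-Koszul relations on $x_1^{d_1},\ldots,x_n^{d_n},(x_1+\ldots+x_n)^{d_{n+1}}$, for all $n\ge2$, all exponents, and every characteristic $p>0$. They come from Frobenius powers of one family of integer polynomials, and we determine which members of the family are needed. The smallest degree of a relation follows, without the hypotheses of Vraciu's formula. We also show that the number of degrees occupied by the minimal relations is at most logarithmic in the exponents, and that this order of growth is attained. We apply the results to socles and F-thresholds of diagonal hypersurfaces, and to the Lefschetz map of a monomial complete intersection.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the following problem.

\begin{question}\label{Q}
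Let $\Bbbk$ be a field of characteristic $p>0$. Which relations on $x_1^{d_1},\ldots,x_n^{d_n},(x_1+\ldots+x_n)^{d_{n+1}}\in\Bbbk[x_1,\ldots,x_n]$ generate all of them modulo the Koszul relations, and what are their degrees? In other words, what are the generators of
$$(x_1^{d_1},\ldots,x_n^{d_n}):(x_1+\ldots+x_n)^{d_{n+1}}\,?$$
\end{question}

The exponents are arbitrary positive integers, and $n\ge 2$.

\begin{notation}
Put $R=\Bbbk[x_1,\ldots,x_n]$, $f_i=x_1+\ldots+x_i$ and $f=f_n$. For $\bd=(d_1,\ldots,d_{n+1})$ put $D=\max_i d_i$ and
$$I(\bd)=(x_1^{d_1},\ldots,x_n^{d_n}),\qquad J(\bd)=I(\bd):f^{d_{n+1}},\qquad M(\bd)=J(\bd)/I(\bd).$$
A form $g\in J(\bd)$ is the coefficient of $f^{d_{n+1}}$ in a relation of degree $\rdeg(g)=\deg(g)+d_{n+1}$, and this relation is Koszul exactly when $g\in I(\bd)$. Let $\E_p(\bd)$ be the smallest degree of a non-Koszul relation. Graded by $\rdeg$, the module $M(\bd)$ is the first Koszul homology of the $n+1$ powers, so $\E_p$ is symmetric in the $d_i$.

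We write $t_+=\max\{t,0\}$ and $\|\bt\|=\sum_i|t_i|$. The letter $q$ always denotes a power $p^e$ with $e\ge0$.
\end{notation}

In characteristic zero the smallest degree was found by Reid, Roberts and Roitman.

\begin{theorem}[Theorem 5, \cite{RRR}]\label{ch0}
For all positive integers $d_1,\ldots,d_{n+1}$,
$$\E_0(\bd)=\max\left\{d_1,\ldots,d_{n+1},\left\lceil\frac{\|\bd\|-n+1}{2}\right\rceil\right\}.$$
\end{theorem}

The result is usually quoted under the assumption that $d_i\le\sum_{j\ne i}(d_j-1)$ for all $i$, and then the last term is the largest. If the assumption fails for some $i$, the $i$th power lies in the ideal of the others and both sides equal $d_i$.

For $p>0$, Han \cite{Han} computed $\E_p(\bd)$ when $n=2$. For $n\geq3$, Vraciu \cite[Theorem 1.6]{V} computed it under two hypotheses: there is a single $q$ with $q\le d_i<pq$ for all $i$, and the leading digits $k_i=\lfloor d_i/q\rfloor$ satisfy $2k_i\le\sum_jk_j-n+1$. When $q$ divides $d_{n+1}$ she also expressed all relations through relations for smaller exponents \cite[Lemma 3.6]{V}, and she noted that this description fails in general.

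Much more is now known about dimensions. Han and Monsky \cite{HM} gave an algorithm for the length of $M(\bd)$. Kyomuhangi, Marangone, Raicu and Reed found a generating function that encodes its whole Hilbert function \cite[Theorem 1.3]{KMRR1}. The monomial complete intersections with the weak Lefschetz property were classified in \cite{KMRR2}, and also by LaClair \cite{L}. These results do not provide generators of $M(\bd)$. For explicit formulas in two variables, see \cite{BV} on the colon ideal in characteristic zero and \cite{Ba,N} on Jordan bases in characteristic $p$. We know of no earlier answer to Question \ref{Q} for general exponents when $n\ge3$.

Our generators are built from the following polynomials.

\begin{definition}\label{def}
A \emph{triangle} is a triple $(a,b,c)$ of positive integers with odd sum, each smaller than the sum of the other two. Equivalently, $s=(a+b-c-1)/2$ is an integer with $0\le s<\min\{a,b\}$. Let $G_{a,b,c}\in\mathbb Z[X,Y]$ be the form
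\begin{equation}\label{G}
\sum_{i=0}^s(-1)^i\binom{a-1-i}{s-i}\binom{b-1-s+i}{i}X^iY^{s-i}
\end{equation}
divided by the greatest common divisor of its coefficients.

A \emph{chain} $\gamma$ consists of a vector $\bk=(k_1,\ldots,k_{n+1})$, called its \emph{type}, and integers $c_1,\ldots,c_n$ such that $c_1=k_1$, $c_n=k_{n+1}$, and $(c_{i-1},k_i,c_i)$ is a triangle for $2\le i\le n$. Put
$$g_\gamma=\prod_{i=2}^nG_{c_{i-1},k_i,c_i}(f_{i-1},x_i),$$
$$w_{\bd}(q,\gamma)=g_\gamma^{\,q}\;f^{(qk_{n+1}-d_{n+1})_+}\prod_{i=1}^nx_i^{(d_i-qk_i)_+}.$$

A triangle $\bt$ is \emph{admissible} if $\|\bt-q\bt'\|\ge q$ for every $q=p^e>1$ and every triangle $\bt'$. A chain is admissible if all its triangles are.
\end{definition}

The integer polynomials $g_\gamma$ do not depend on $p$. We can now state the main theorem.

\begin{theorem}\label{main}
Let $\Bbbk$ have characteristic $p>0$, let $n\ge2$, and let $d_1,\ldots,d_{n+1}$ be any positive integers.

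{\rm(I)} Every $w_{\bd}(q,\gamma)$ lies in $J(\bd)$. The ideal $J(\bd)$ is generated by $I(\bd)$ and those $w_{\bd}(q,\gamma)$ for which $\gamma$ is admissible and
\begin{equation}\label{close}
q<pD,\qquad |d_i-qk_i|<q\ \ (i\le n),\qquad
\left\lfloor\frac{d_{n+1}}{pq}\right\rfloor<\frac{k_{n+1}}p<\left\lceil\frac{d_{n+1}}{pq}\right\rceil .
\end{equation}

{\rm(II)} Every pair $(q,\gamma)$ with $\gamma$ admissible is needed for some $\bd$. Namely, if $\gamma$ has type $\bk$ and $\bd=q\bk$, then $w_{\bd}(q,\gamma)$ is not in the ideal generated by $I(\bd)$ and all $w_{\bd}(q',\gamma')$ with $\gamma'$ admissible and $(q',\gamma')\ne(q,\gamma)$.

{\rm(III)} We have
\begin{equation}\label{formula}
\E_p(\bd)=\min\Big\{q\,\E_0(\bk)+\sum_{i=1}^{n+1}(d_i-qk_i)_+\Big\},
\end{equation}
where $q$ runs over the powers of $p$ and $\bk$ over the vectors of positive integers. It suffices to use $q<pD$ and $k_i\in\{\lfloor d_i/q\rfloor,\lceil d_i/q\rceil\}$.
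\end{theorem}

\begin{corollary}\label{count}
Let $\lambda=1+\lceil\log_pD\rceil$.

{\rm(a)} The minimal generators of $M(\bd)$ lie in at most $2^{n-1}p\lambda$ different degrees.

{\rm(b)} If $p=2$, then $M(\bd)$ is generated by at most $\lambda$ elements, whatever $n$ is.

{\rm(c)} If $n=3$ and $d_1=\ldots=d_4=1+p^2+\ldots+p^{2u}$, then the minimal generators of $M(\bd)$ lie in at least $u+1$ different degrees.
\end{corollary}

\begin{observation}
{\bf 1.} Part (III) removes both hypotheses of Vraciu's theorem and covers Han's case as well. We have not seen it stated before, but it can also be extracted from \cite[Theorem 1.3]{KMRR1} or from the proofs in \cite{L}. What goes beyond those papers is (I), (II) and Corollary \ref{count}, which concern the module structure of $M(\bd)$.

{\bf 2.} The proof builds on known ideas. Multiplying a Frobenius power of a relation by a monomial is the construction of \cite[Theorem 2.2]{V}. Treating Jordan blocks of length prime to $p$ separately, and passing to $f^p$ for the others, is the method of \cite{KMRR1} and \cite{L}. In characteristic zero the $g_\gamma$ are the classical iterated Clebsch--Gordan vectors. The additional point here is that, once their content is removed, the admissible ones generate the blocks of length prime to $p$, so that the recursion can be carried out on ideals.
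\end{observation}

We illustrate (III) first.

\begin{example}
Let $p=5$ and $\bd=(7,7,7,18)$. The best values in (\ref{formula}) for $q=1,5,25$ are $19,20,25$. Thus $\E_5(\bd)=19$. This agrees with the computer calculation in \cite[Example 1.9]{V}, where the formula of that paper gives $20$.

For $p=3$ and $\bd=(3,14,15,15)$, the best values for $q=1,3,9,27$ are $23,21,23,27$. So $\E_3(\bd)=21$, and only an intermediate power of $p$ attains the minimum.
\end{example}

For a fixed $\bd$ the list in (I) can be redundant, and we do not determine a minimal sublist in general.

\begin{example}
Let $p=2$ and $\bd=(5,5,5,5)$. Each of $q=1,2,4,8$ contributes one generator of $M(\bd)$:
$$\sum_{i=0}^4x_1^ix_2^{4-i},\qquad (x_1^2+x_1x_2+x_2^2)^2f,\qquad x_1x_2x_3,\qquad f^3.$$
The first, third and fourth define a complete intersection of socle degree $7$. The Gorenstein ring $R/J(\bd)$ also has socle degree $7$, so these three already generate $J(\bd)$.
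\end{example}

Sections 2 and 3 contain the proofs. In Section 4 we bound the socles of Frobenius powers in diagonal hypersurfaces and compute F-thresholds. In Section 5 we describe the kernel of the Lefschetz map of a monomial complete intersection.

\section{Proof of the first inclusion and the case $n=2$}

\begin{convention}
Our statements are unaffected by field extension, so in Sections 2 and 3 we take $\Bbbk=\mathbb F_p$. Then $h^q=h(x_1^q,\ldots,x_n^q)$ for all $h\in R$.
\end{convention}

\begin{lemma}\label{identity}
If $(a,b,c)$ is a triangle, then $(X+Y)^cG_{a,b,c}\in(X^a,Y^b)$ in $\mathbb Z[X,Y]$.
\end{lemma}

\begin{proof}
Let $u+v=c+s$ with $0\le u<a$ and $0\le v<b$. The coefficient of $X^uY^v$ in the product of $(X+Y)^c$ and (\ref{G}) is
$$\frac{c!}{s!\,(a-1-s)!\,(b-1-s)!}\sum_{i=0}^s(-1)^i\binom si\prod_{j=u+1}^{a-1}(j-i)\prod_{j=v+1}^{b-1}(j-s+i).$$
(The terms with $i>u$ or $s-i>v$ vanish, as they should.) The two products form a polynomial in $i$ of degree $a+b-2-c-s=s-1$. Its $s$th finite difference is zero, so the coefficient is zero.
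\end{proof}

To move between exponent vectors we use the multiplier
$$\mu(\bd,\bd')=f^{(d'_{n+1}-d_{n+1})_+}\prod_{i=1}^nx_i^{(d_i-d_i')_+}.$$
Thus $w_{\bd}(q,\gamma)=\mu(\bd,q\bk)g_\gamma^q$. Multiplication by $\mu(\bd,\bd')$ sends $I(\bd')$ into $I(\bd)$ and $J(\bd')$ into $J(\bd)$. Since $(t+t')_+\le t_++t'_+$, we also have
\begin{equation}\label{mu}
\mu(\bd,\bd'')\ \text{ divides }\ \mu(\bd,\bd')\mu(\bd',\bd''),\qquad \mu(q\bd,q\bd')=\mu(\bd,\bd')^q .
\end{equation}

\begin{prop}\label{first}
Let $\gamma$ be a chain of type $\bk$ and let $w=w_{\bd}(q,\gamma)$. Then $w\in J(\bd)$, $f^{qk_{n+1}}w\in I(\bd)$, and
\begin{equation}\label{degree}
\rdeg(w)=q\,\E_0(\bk)+\sum_{i=1}^{n+1}(d_i-qk_i)_+=\frac{\|\bd\|-(n-1)q+\|\bd-q\bk\|}{2}.
\end{equation}
\end{prop}

\begin{proof}
Let $G_i$ be the factor of $g_\gamma$ with index $i$. Lemma \ref{identity} gives $f_i^{c_i}G_i\in(f_{i-1}^{c_{i-1}},x_i^{k_i})$. By induction on $i$ we get $f_i^{c_i}G_2\cdots G_i\in(x_1^{k_1},\ldots,x_i^{k_i})$. Hence $f^{k_{n+1}}g_\gamma\in I(\bk)$, and so $f^{qk_{n+1}}g_\gamma^q\in I(q\bk)$. Multiplying by $\mu(\bd,q\bk)$ proves the first two assertions.

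Summing the degrees $(c_{i-1}+k_i-c_i-1)/2$ gives
\begin{equation}\label{parity}
\deg(g_\gamma)+k_{n+1}=(\|\bk\|-n+1)/2 .
\end{equation}
For any triangle $(a,b,c)$, the numbers $a-1,b-1,c-1$ satisfy the weak triangle inequalities. Applying these along the chain gives $k_i-1\le\sum_{j\ne i}(k_j-1)$ for every $i$. So the integer (\ref{parity}) is at least each $k_i$, and it equals $\E_0(\bk)$. The first equality in (\ref{degree}) now follows from
$$d_{n+1}+(qk_{n+1}-d_{n+1})_+=qk_{n+1}+(d_{n+1}-qk_{n+1})_+,$$
and the second from $t_+=(t+|t|)/2$.
\end{proof}

We turn to two variables. A graded $\Bbbk[T]$-module of finite length is a direct sum of graded cyclic modules, which we call \emph{blocks}. The intervals of degrees that the blocks occupy, counted with multiplicity, do not depend on the decomposition. Let $V_{a,b}=\Bbbk[X,Y]/(X^a,Y^b)$, with $T=X+Y$.

The statements about lengths and degrees in the next lemma are known; see \cite{GPX} and \cite[Theorem 1.8]{KMRR1}. We give a direct proof that also identifies the generator. Differentiating a relation is a device used in \cite{RRR} and \cite{V}.

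\begin{lemma}\label{two}
Fix a decomposition of $V=V_{a,b}$ into blocks.

{\rm(a)} If $p$ divides $a$ or $b$, then $p$ divides the length of every block.

{\rm(b)} Suppose that some block has length $c$ prime to $p$. Then it is the only block of length $c$, the triple $(a,b,c)$ is a triangle, and the block is generated by $G_{a,b,c}$. Every form in $0:_VT^c$ of degree at most $\deg G_{a,b,c}$ is a scalar multiple of $G_{a,b,c}$.
\end{lemma}

\begin{proof}
(a) Say $a=pa'$. Then $V=\Bbbk[T]\otimes_{\Bbbk[T^p]}V'$, where
$$V'=\Bbbk[T^p,Y]/((T^p-Y^p)^{a'},Y^b).$$
Each cyclic $\Bbbk[T^p]$-summand of $V'$ extends to a block of length divisible by $p$.

(b) Let $r=\min\{a,b\}$. Since $V/TV\cong\Bbbk[X]/(X^r)$, the blocks have generators $v_0,\ldots,v_{r-1}$ with $\deg v_i=i$. Let $\ell_i$ be their lengths. For each $\ell$, the image of $0:_VT^\ell$ in $V/TV$ is spanned by the $v_i$ with $\ell_i\le\ell$. This image is an ideal, so $\ell_0\ge\ell_1\ge\ldots\geq\ell_{r-1}$.

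Let $s$ be the first index with $\ell_s=c$. The derivation $\theta=X\,\partial/\partial X$ acts on $V$. Applying it to $T^cv_s=0$ gives
$$T^{c-1}\big(cXv_s+T\theta(v_s)\big)=0.$$
If $s+1<r$, the element in parentheses is congruent modulo $TV$ to a nonzero multiple of $v_{s+1}$, because $p\nmid c$. Hence $\ell_{s+1}<c$. So only one block has length $c$.

The ring $V$ is Gorenstein of socle degree $\sigma=a+b-2$. Therefore the reflection $j\mapsto\sigma-j$ permutes the degree intervals of the blocks. It must fix $[s,s+c-1]$, so $2s+c-1=\sigma$. As $0\le s<r$, the triple $(a,b,c)$ is a triangle and $s=\deg G_{a,b,c}$.

Let $i<s$. The reflection of the $i$th interval has length $\ell_i>c$, so it begins in a degree smaller than $s$. Thus the $i$th block ends in a degree larger than $\sigma-s=s+c-1$, and $T^c$ kills none of its nonzero forms of degree at most $s$. The blocks with $i>s$ have no nonzero forms in these degrees. So $v_s$ spans the part of $0:_VT^c$ in degrees at most $s$.

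Finally, $G_{a,b,c}$ is nonzero modulo $p$ and has degree $s<r$, so it is nonzero in $V$. It is killed by $T^c$ by Lemma \ref{identity}. Hence it is a nonzero multiple of $v_s$.
\end{proof}

\section{Proof of the second inclusion}

We first prove (I) with admissibility replaced by a condition on blocks. Lemma \ref{same} will then show that the two conditions agree.

\begin{definition}
A triangle $(a,b,c)$ is \emph{split} if $p\nmid c$ and $V_{a,b}$ has a block of length $c$. A chain is split if all its triangles are.
\end{definition}

\begin{lemma}\label{blocks}
The $\Bbbk[f]$-module $A=R/(x_1^{k_1},\ldots,x_n^{k_n})$ has a decomposition in which the blocks of length prime to $p$ correspond bijectively to the split chains $\gamma$ whose type begins with $k_1,\ldots,k_n$. The block of $\gamma$ is generated by $g_\gamma$ and has length $c_n$.

In particular, for each $\bk$ the elements $f^{k_{n+1}-1}g_\gamma$, with $\gamma$ split of type $\bk$, are linearly independent modulo $I(\bk)+(f^{k_{n+1}})$.
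\end{lemma}

\begin{proof}
For $n=2$ the first assertion is Lemma \ref{two}(b). For $n>2$ write $A=A'[x_n]/(x_n^{k_n})$, and decompose $A'$ over $\Bbbk[f_{n-1}]$ by induction. A block of $A'$ with generator $v$ and length $\ell$ gives a direct summand of $A$. Up to a shift, this summand is isomorphic to $V_{\ell,k_n}$ through $P(X,Y)\mapsto vP(f_{n-1},x_n)$, and $T$ corresponds to $f$.

If $p\mid\ell$, all blocks of the summand have length divisible by $p$, by Lemma \ref{two}(a). Otherwise $v=g_{\gamma'}$ for a split chain $\gamma'$ ending in $c_{n-1}=\ell$. By Lemma \ref{two}(b), the blocks of length prime to $p$ are then generated by the elements $g_{\gamma'}G_{\ell,k_n,c}(f_{n-1},x_n)$, one for each split triangle $(\ell,k_n,c)$. This completes the induction.

The elements in the last assertion are nonzero and lie in different blocks of length $k_{n+1}$. The submodule $f^{k_{n+1}}A$ projects to zero in each of these blocks.
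\end{proof}

The next lemma is the standard decomposition along Frobenius, as used in \cite{V} and \cite{L}. Given $q$, every $h\in R$ is uniquely a sum $\sum_\alpha x^\alpha h_\alpha^q$ with $\alpha\in\{0,\ldots,q-1\}^n$. Given also $\bd$, put
$$m_i(\alpha)=\lceil(d_i-\alpha_i)/q\rceil\ge0,\qquad I_\alpha=(x_1^{m_1(\alpha)},\ldots,x_n^{m_n(\alpha)}).$$
From the definition,
\begin{equation}\label{round}
|d_i-qm_i(\alpha)|<q\qquad\text{and}\qquad\alpha_i\ge(d_i-qm_i(\alpha))_+ .
\end{equation}

\begin{lemma}\label{frob}
Let $m\ge0$. Then $f^{qm}h\in I(\bd)$ if and only if $f^mh_\alpha\in I_\alpha$ for all $\alpha$. If $h\in I(\bd)+(f^{qm})$, then $h_\alpha\in I_\alpha+(f^m)$ for all $\alpha$.
\end{lemma}

\begin{proof}
A monomial $x^{\alpha+q\beta}$ lies in $I(\bd)$ exactly when $x^\beta\in I_\alpha$. Moreover $(f^{qm}h)_\alpha=f^mh_\alpha$ for every $h$. Both statements follow.
\end{proof}

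\begin{prop}\label{generate}
Let $W(\bd)$ be the ideal generated by $I(\bd)$ and the $w_{\bd}(q,\gamma)$ for which $\gamma$ is split and {\rm(\ref{close})} holds. Then $J(\bd)=W(\bd)$.
\end{prop}

\begin{proof}
By Proposition \ref{first} it suffices to show $J(\bd)\subseteq W(\bd)$. We use induction on $\|\bd\|$. If all $d_i=1$, then $q=1$ and the chain consisting of ones give $w_{\bd}(q,\gamma)=1$. So assume $D\ge2$, and write $N=d_{n+1}$.

\smallskip
{\bf Step 1.} We claim that
\begin{equation}\label{step}
f^{(pm-N)_+}\big(I(\bd):f^{pm}\big)\subseteq W(\bd)\qquad\text{for } m\in\{\lfloor N/p\rfloor,\lceil N/p\rceil\}.
\end{equation}
This is clear if $m=0$. Otherwise take $h\in I(\bd):f^{pm}$, write $h=\sum x^\alpha h_\alpha^p$, and fix $\alpha$. If some $m_i(\alpha)=0$, then $x^\alpha\in I(\bd)$. If not, the vector $\bmm=(m_1(\alpha),\ldots,m_n(\alpha),m)$ has positive entries $m_i\le\lceil d_i/p\rceil$, so $\|\bmm\|<\|\bd\|$. By Lemma \ref{frob} and induction, $h_\alpha\in J(\bmm)=W(\bmm)$.

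By (\ref{round}), $f^{(pm-N)_+}x^\alpha$ is a multiple of $\mu(\bd,p\bmm)$. So it is enough to show that $\mu(\bd,p\bmm)$ times the $p$th power of each generator of $W(\bmm)$ lies in $W(\bd)$. For the generators of $I(\bmm)$ the product lies in $I(\bd)$. For a generator $w_{\bmm}(q,\gamma)$, the product is a multiple of $w_{\bd}(pq,\gamma)$ by (\ref{mu}). It remains to check that $(pq,\gamma)$ satisfies (\ref{close}) for $\bd$, given that $(q,\gamma)$ does for $\bmm$.

For the first condition we need $q<D$. This is clear if $q=1$. If $q>1$, then $q/p$ is an integer smaller than $\lceil D/p\rceil$, hence smaller than $D/p$. For the second condition, when $i\le n$ we have
$$|d_i-pqk_i|\le|d_i-pm_i|+p|m_i-qk_i|<p+p(q-1)=pq.$$
For the third,
$$\left\lfloor\frac N{p^2q}\right\rfloor\le\left\lfloor\frac m{pq}\right\rfloor<\frac{k_{n+1}}p<\left\lceil\frac m{pq}\right\rceil\le\left\lceil\frac N{p^2q}\right\rceil .$$
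This proves (\ref{step}).

\smallskip
{\bf Step 2.} Decompose $A=R/I(\bd)$ as in Lemma \ref{blocks}. The module $M(\bd)=0:_Af^N$ is generated by the elements $y=f^{(\ell-N)_+}v$, where $v$ is the generator of a block and $\ell$ is its length. Put $N^-=p\lfloor N/p\rfloor$ and $N^+=p\lceil N/p\rceil$.

If $\ell\le N^-$, then $y\in0:_Af^{N^-}$. If $\ell\ge N^+$, then $y\in f^{N^+-N}(0:_Af^{N^+})$. In both cases $y$ lies in the image of $W(\bd)$ by (\ref{step}).

If $N^-<\ell<N^+$, then $p\nmid\ell$. So $v=g_\gamma$ for a split chain $\gamma$ of type $(d_1,\ldots,d_n,\ell)$. Then $y=w_{\bd}(1,\gamma)$, and $(1,\gamma)$ satisfies (\ref{close}).
\end{proof}

\begin{lemma}\label{same}
A triangle is split if and only if it is admissible.
\end{lemma}

\begin{proof}
We work with $n=2$, where chains are the same as triangles. Let $\bt=(a,b,c)$ and $\bt'=(a',b',c')$ be triangles. Since $G_{\bt}=w_{\bt}(1,\bt)$, formula (\ref{degree}) gives
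\begin{equation}\label{ball}
\deg w_{\bt}(q,\bt')\le\deg G_{\bt}\quad\Longleftrightarrow\quad\|\bt-q\bt'\|<q .
\end{equation}

We have $G_{\bt}\in J(\bt)\setminus I(\bt)$. By Proposition \ref{generate}, the left side of (\ref{ball}) holds for some $q$ and some split $\bt'$. If $\bt$ is admissible, this forces $q=1$ and $\bt'=\bt$. So $\bt$ is split.

Conversely, let $\bt$ be split, and suppose that $\|\bt-q\bt'\|<q$ with $q>1$. Then $w=w_{\bt}(q,\bt')$ is a nonzero polynomial of degree at most $\deg G_{\bt}<\min\{a,b\}$. So it is nonzero in $V_{a,b}$, where it is killed by $T^c$. By Lemma \ref{two}(b) it generates the block of length $c$. Now $qc'\neq c$, since $p\nmid c$. If $qc'>c$, then $T$ divides $w$. If $qc'<c$, then $T^{c-1}w=0$ by Proposition \ref{first}. Neither is possible for a generator of that block.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (I) follows from Propositions \ref{first} and \ref{generate} and Lemma \ref{same}.

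\smallskip
(II) Let $\bd=q\bk$ and $N=qk_{n+1}$, so that $w_{\bd}(q,\gamma)=g_\gamma^q$. Suppose that, modulo $I(\bd)$, this element is a homogeneous combination of other elements $w'=w_{\bd}(q',\gamma')$, with $\gamma'$ admissible of type $\bk'$. By (\ref{degree}), any $w'$ that occurs satisfies
$$(n-1)q'-\|q\bk-q'\bk'\|\ge(n-1)q .$$
So either $q'>q$, or else $q'=q$ and $\bk'=\bk$. In the second case $w'=g_{\gamma'}^q$ and its coefficient is a scalar.

Suppose that $q'>q$. Then $q'k'_{n+1}$ is a multiple of $q$, and it differs from $N$ because $p\nmid k_{n+1}$. If it is at most $N-q$, then $f^{N-q}w'\in I(\bd)$ by Proposition \ref{first}. If it is at least $N+q$, then $f^q$ divides $w'$. Either way $f^{N-q}w'\in I(\bd)+(f^N)$.

Multiplying the supposed expression by $f^{N-q}$ therefore gives
$$(f^{k_{n+1}-1}g)^q\in I(q\bk)+(f^{qk_{n+1}}),$$
where $g$ is a nontrivial linear combination of the $g_{\gamma'}$ with $\gamma'$ admissible of type $\bk$. Lemma \ref{frob} with $\alpha=0$ gives $f^{k_{n+1}-1}g\in I(\bk)+(f^{k_{n+1}})$. This contradicts Lemma \ref{blocks}.

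\smallskip
(III) Let $\phi(q,\bk)$ be the expression in braces in (\ref{formula}). By (I) and (\ref{degree}), we have $\E_p(\bd)\ge\phi(q,\bk)$ for some $q<pD$ and some $\bk$.

By Theorem \ref{ch0}, raising $k_i$ by one raises $\E_0(\bk)$ by $0$ or $1$. Hence $\phi(q,\bk)$ does not increase if we lower $k_i$ by one when $qk_i\ge d_i+q$, or raise it by one when $qk_i\le d_i-q$. These moves keep $k_i$ positive. It therefore remains to prove $\E_p(\bd)\le\phi(q,\bk)$ when $|d_i-qk_i|<q$ for all $i\le n+1$.

The rank of an integer matrix cannot increase on reduction modulo $p$. So there is a form $g\in J(\bk)\setminus I(\bk)$ of degree $\E_0(\bk)-k_{n+1}$. Put $\alpha_i=(d_i-qk_i)_+$ for $i\le n$, and $h=x^\alpha g^q$. Then $\alpha_i<q$ and $m_i(\alpha)=k_i$. By Lemma \ref{frob}, $h\notin I(\bd)$ and $f^{qk_{n+1}}h\in I(\bd)$. Let $\ell\le qk_{n+1}$ be the least integer with $f^\ell h\in I(\bd)$. The form $f^{(\ell-d_{n+1})_+}h$ lies in $J(\bd)\setminus I(\bd)$. It gives a relation of degree at most
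$$\max\{d_{n+1},qk_{n+1}\}+\deg h=\phi(q,\bk).$$
This proves (\ref{formula}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
(a) There are $\lambda$ powers $q<pD$. For each of them, (\ref{close}) allows at most $2^n$ choices of $k_1,\ldots,k_n$, and at most $p-1$ consecutive values of $k_{n+1}$. The parity of $k_{n+1}$ is fixed by (\ref{parity}), which leaves at most $p/2$ values. By (\ref{degree}), the degree of a generator depends only on $q$ and $\bk$.

\smallskip
(b) For $p=2$, all entries of a split triangle are odd, by Lemma \ref{two}(a). So $q$ and (\ref{close}) determine $k_1,\ldots,k_n$. By \cite[Theorem 1.8(2)]{KMRR1}, the only odd block length in $V_{2a+1,2b+1}$ is $2(a\oplus b)+1$, where $\oplus$ is binary addition without carries. So $c_2,\ldots,c_n$ are determined as well, and each $q$ contributes at most one generator.

\smallskip
(c) Let $d$ be the common exponent, $A=R/I(\bd)$ and $M=M(\bd)$. Fix $q=p^{2t}$ with $0\le t\le u$. Then $d=kq+r$, where $k\equiv1\pmod p$ and $r=(q-1)/(p^2-1)<q/p$. Consider the submodule
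$$M_q=\{h\in M: f^{kq-1}h\in f^{kq}A\}.$$

The largest multiple of $pq$ not exceeding $d$ is $(k-1)q$. So if $q'>q$, every $w_{\bd}(q',\gamma')$ is either killed by $f^{(k-1)q}$ or divisible by $f$, and it lies in $M_q$. By (I) and (\ref{degree}), every nonzero form in $M/M_q$ therefore has $\rdeg\ge2d-q$.

The triangle $(1,k,k)$ is split, since $V_{1,k}$ is a single block. Admissibility is symmetric, so $(k,k,1)$ is split too. Let $\gamma$ be the split chain of type $(k,k,k,k)$ with $c_2=1$, and let
$$w=w_{\bd}(q,\gamma)=(x_1x_2x_3)^rg_\gamma^q,\qquad\rdeg(w)=2d-q+2r .$$
We claim that $w\notin M_q$. Put
$$h=f^{kq-1}w=f^{q-1}(x_1x_2x_3)^r(f^{k-1}g_\gamma)^q .$$
Take $\alpha=(q-q/p+r,\ q/p-1+r,\ r)$ if $q>1$, and $\alpha=0$ if $q=1$. Then $r\le\alpha_i<q$, so $m_i(\alpha)=k$. The exponent vectors in $f^{q-1}$ are distinct modulo $q$, and $\binom{q-1}{j}\equiv(-1)^j\pmod p$ for $0\le j<q$. Hence $h_\alpha=\pm f^{k-1}g_\gamma$. Lemmas \ref{blocks} and \ref{frob} give $h\notin I(\bd)+(f^{kq})$, which is the claim.

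So the initial degree of $M/M_q$ lies in $[2d-q,\,2d-q+2r]$, and $M$ has a minimal generator of that degree. Since $2r<2q/3<q-q/p^2$, these $u+1$ intervals are disjoint.
\end{proof}

\begin{observation}
Part (b) has no analogue for odd $p$. Take $n=3$ and all exponents equal to $d=(p^e+1)/2$. Then $|d-qk|\ge(q-1)/2$ for all $q$ and all $k\geq1$, so $\E_p(\bd)\ge2d-1$ by (I) and (\ref{degree}). For $A=R/I(\bd)$, the kernel of $f^d:A_{d-1}\to A_{2d-1}$ has dimension at least $\binom{d+1}2-\binom d2=d$. Thus $M(\bd)$ needs at least $d$ generators.
\end{observation}

\section{Socles and F-thresholds of diagonal hypersurfaces}

Let $a_1,\ldots,a_{n+1}$ be any positive integers, and let
$$S=\frac{\Bbbk[z_1,\ldots,z_{n+1}]}{(z_1^{a_1}+\ldots+z_{n+1}^{a_{n+1}})},\qquad\deg z_i=1/a_i .$$
When the $a_i$ are equal, \cite[Theorem 4.1]{V} expresses the top socle degree of $S/(z_1^{K_1},\ldots,z_{n+1}^{K_{n+1}})$ through $\E_p$. The same reduction, combined with Corollary \ref{count}, controls the whole socle. The growth of socles of Frobenius powers is studied in \cite{Li}.

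Put $y_i=z_i^{a_i}$ and
$$B(\bd)=\frac{\Bbbk[y_1,\ldots,y_{n+1}]}{(y_1^{d_1},\ldots,y_{n+1}^{d_{n+1}},\,y_1+\ldots+y_{n+1})}\cong\frac R{I(\bd)+(f^{d_{n+1}})}.$$
The perfect pairing on the Gorenstein ring $R/I(\bd)$ makes $B(\bd)$ dual to $M(\bd)$. So the minimal generators of $M(\bd)$ with $\rdeg=j$ correspond to the socle of $B(\bd)$ in degree $\|\bd\|-n-j$. In particular,
\begin{equation}\label{top}
\max\{j:B(\bd)_j\ne0\}=\|\bd\|-n-\E_p(\bd).
\end{equation}

\begin{theorem}
Let $K_1,\ldots,K_{n+1}$ be positive integers not exceeding $p^e$. The socle of $\overline S=S/(z_1^{K_1},\ldots,z_{n+1}^{K_{n+1}})$ lies in at most $4^np(e+1)$ different degrees. If $p=2$, its dimension is at most $2^{n+1}(e+1)$.
\end{theorem}

\begin{proof}
The ring $\overline S$ is graded by $\prod_i\mathbb Z/a_i\mathbb Z$. For $0\le\alpha_i<a_i$, its component of degree $\alpha$ is $z^\alpha B(\bd(\alpha))$, where $d_i(\alpha)=\lceil(K_i-\alpha_i)/a_i\rceil\le p^e$. This component is zero if some $d_i(\alpha)=0$. The socle of $\overline S$ is the sum of its components, and the one of degree $\alpha$ lies in $z^\alpha\operatorname{soc}B(\bd(\alpha))$.

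Suppose that $\alpha_i+1$ is congruent to neither $0$ nor $K_i$ modulo $a_i$. Then raising $\alpha_i$ by one does not change $\bd(\alpha)$, so multiplication by $z_i$ is injective on the component of degree $\alpha$. Hence at most $2^{n+1}$ components meet the socle. Apply Corollary \ref{count} to each of them.
\end{proof}

For ideals $\mathfrak a\subseteq\sqrt{\mathfrak b}$, the F-threshold of \cite{MTW} is $c^{\mathfrak b}(\mathfrak a)=\lim_{q\to\infty}\nu(q)/q$, where $\nu(q)=\max\{j:\mathfrak a^j\not\subseteq\mathfrak b^{[q]}\}$. Let $\mathfrak m=(z_1,\ldots,z_{n+1})$. Vraciu \cite[Theorem 4.2]{V} computed $c^{\mathfrak m}(\mathfrak m)$ when the $a_i$ are equal and prime to $p$. To state the extension, for $\bt\in\mathbb R_{>0}^{n+1}$ put
$$\Phi(\bt)=\inf_{e\in\mathbb Z}\ \min_{\bk\in\mathbb Z_{>0}^{n+1}}\Big\{p^e\E_0(\bk)+\sum_{i=1}^{n+1}(t_i-p^ek_i)_+\Big\}.$$

\begin{theorem}
Let $\mathfrak a=(z_1^{a_1},\ldots,z_{n+1}^{a_{n+1}})$ and $\mathfrak b=(z_1^{b_1},\ldots,z_{n+1}^{b_{n+1}})$ be ideals of $S$, with $b_i\geq1$, and let $t_i=b_i/a_i$. Then
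$$c^{\mathfrak b}(\mathfrak a)=\|\bt\|-\Phi(\bt),$$
and this number is rational. If all $a_i$ equal $a$, then $c^{\mathfrak b}(\mathfrak m)=\sum_ib_i-a\,\Phi(\bt)$.
\end{theorem}

\begin{proof}
We have $\Phi(p\bt)=p\Phi(\bt)$ and $|\Phi(\bt)-\Phi(\bt')|\le\|\bt-\bt'\|$. Lemma \ref{frob} shows that $\E_p(q\bd)=q\E_p(\bd)$. Applying (\ref{formula}) to $q\bd$ for all $q$ then gives $\Phi(\bd)=\E_p(\bd)$ for integer vectors $\bd$.

The ideal $\mathfrak a^j$ is generated by the monomials of degree $j$ in the $y_i$. So $\nu(q)$ is the top degree of $B(\bd)$, where $d_i=\lceil qt_i\rceil$. By (\ref{top}),
$$\nu(q)/q=\|\bd/q\|-n/q-\Phi(\bd/q),$$
and this tends to $\|\bt\|-\Phi(\bt)$.

As in the proof of (III), the inner minimum in $\Phi(\bt)$ is attained with $|t_i-p^ek_i|<p^e$ for all $i$. It tends to $\max\{t_1,\ldots,t_{n+1},\|\bt\|/2\}$ as $e\to-\infty$, and to infinity as $e\to\infty$. So the infimum either equals the first limit or is attained. In both cases it is rational.

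The last assertion follows from $\mathfrak m^{a(j+n+1)}\subseteq\mathfrak a^j\subseteq\mathfrak m^{aj}$.
\end{proof}

\section{The weak Lefschetz property}

Let $x_{n+1}$ be a new variable, let $C=C(\bd)=\Bbbk[x_1,\ldots,x_{n+1}]/(x_1^{d_1},\ldots,x_{n+1}^{d_{n+1}})$, and let $L=f+x_{n+1}$. The weak Lefschetz property of $C$ is equivalent to all the maps $\times L:C_{j-1}\to C_j$ having maximal rank (see \cite[Section 2.1]{KMRR2}). The ranks of these maps are known from \cite{KMRR1}. Theorem \ref{main} supplies their kernels.

\begin{prop}\label{kernel}
The ideal $0:_CL$ is generated by the elements
$$w_{\bd}(q,\gamma)\sum_{i=0}^{d_{n+1}-1}(-f)^i\,x_{n+1}^{\,d_{n+1}-1-i},$$
where $\gamma$ is admissible and {\rm(\ref{close})} holds. The map $\times L:C_{j-1}\to C_j$ fails to have maximal rank exactly when $\E_p(\bd)\le j\le\|\bd\|-n-\E_p(\bd)$.
\end{prop}

\begin{proof}
Let $N=d_{n+1}$, and write $h\in C$ as $\sum_{i=0}^{N-1}h_ix_{n+1}^{N-1-i}$ with $h_i\in R/I(\bd)$. Comparing coefficients, we see that $Lh=0$ if and only if $h_i=(-f)^ih_0$ for all $i$ and $f^Nh_0=0$. So $h\mapsto h_0$ is an isomorphism of $R$-modules from $0:_CL$ to $M(\bd)$, and (I) gives the first assertion.

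Since $C/LC\cong B(\bd)$, equation (\ref{top}) shows that the map fails to be surjective exactly when $0\le j\le\|\bd\|-n-\E_p(\bd)$. The ring $C$ is Gorenstein of socle degree $\|\bd\|-n-1$. By duality, the map fails to be injective exactly when $\E_p(\bd)\le j\le\|\bd\|-n$.
\end{proof}

By Theorem \ref{main} and (\ref{degree}), this range of degrees is nonempty exactly when $\|\bd-q\bk\|<(n-1)(q-1)$ for some $q$ and the type $\bk$ of some chain. This recovers LaClair's description \cite{L} of the non-Lefschetz locus as a union of taxicab balls.

\begin{observation}
Following \cite{KMRR2}, all the rings $C(\bd)$ can be placed in one module. Let $P=\Bbbk[u_1,v_1,\ldots,u_{n+1},v_{n+1}]$ and $x_i=u_iv_i$. Then $H^{n+1}_{(v)}(P)=\bigoplus_{\bd}C(\bd)\,v^{-\bd}$, and the kernel of $L$ on this module is
$$H^n_{(v)}\big(P/(u_1v_1+\ldots+u_{n+1}v_{n+1})\big)\cong\bigoplus_{\bd}M(\bd).$$
Under the isomorphisms $h\mapsto h_0$ above, the monomial $\prod_iu_i^{(d_i-d_i')_+}v_i^{(d_i'-d_i)_+}$ maps $M(\bd')$ to $M(\bd)$ by $\pm\mu(\bd,\bd')$. Every other monomial of the same multidegree is this one times a monomial in the $x_i$. So (I) and (II) say that the elements $g_\gamma^q\in M(q\bk)$, with $\gamma$ admissible, form a minimal generating set of this $P$-module, whose character was computed in \cite{KMRR1}.
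\end{observation}

\end{document}
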